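# Jensen's inequality characterizes the measure-valued limits of weak solutions of the compressible Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiodaroli, Feireisl, Kreml and Wiedemann showed that a measure-valued solution of the isentropic Euler equations generated by weak solutions satisfies Jensen's inequality for $\mathcal A$-quasiconvex functions. They asked whether the converse holds. We prove that it does, in every dimension $d\ge2$ and for every convex pressure comparable to $\rho^\gamma$, $\gamma>1$. The characterization allows vacuum, unbounded support and concentrations. It implies that every Young measure generated by vanishing viscosity on the torus is also generated by exact weak solutions.

## 1. Introduction

### 1.1 Setting

Let $d\ge2$, $N=d+1$, $y=(t,x)$ and $U=(0,T)\times\Omega$. Here $\Omega$ is the unit torus $\mathbb T^d$ or a smooth bounded domain. We study
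$$\partial_t\rho+\operatorname{div}_x(\rho v)=0,\qquad \partial_t(\rho v)+\operatorname{div}_x(\rho v\otimes v)+\nabla_xp(\rho)=0,$$
and assume throughout that
$$p\text{ is convex},\qquad c\rho^\gamma\le p(\rho)\le C\rho^\gamma,\qquad\gamma>1. \tag{1.1}$$

Let $\mathbb S$ be the space of symmetric $N\times N$ matrices. We write
$$Z=(\rho,m,S)=\begin{pmatrix}\rho&m^T\\ m&S\end{pmatrix},\qquad J=(0,0,I).$$
As in [CFKW], the state variable is $(\rho,\xi)\in X=[0,\infty)\times\mathbb R^d$, where $\xi$ stands for $\sqrt\rho\,v$. Its *lift* is
$$\mathcal L(\rho,\xi)=(\rho,\ \sqrt\rho\,\xi,\ \xi\otimes\xi+p(\rho)I).$$
The equations read $\operatorname{div}\mathcal L(\rho,\xi)=0$, with the divergence taken in $y$. This divergence is the operator $\mathcal A_L$ of [CFKW]. The lift takes values in the closed convex set
$$\mathcal C=\{Z\in\mathbb S:\ \rho\ge0,\ Z\ge p(\rho)J\}.$$

A *measure-valued solution* with data $(\rho_0,m_0)\in L^1(\Omega)$ is a pair $(\nu,\mathfrak D)$. Here $(\nu_y)_{y\in U}$ is a Young measure on $X$ with $\int_U\langle\nu_y,\rho^\gamma+|\xi|^2\rangle\,dy<\infty$. The concentration defect $\mathfrak D$ is a finite measure on $U$ with values in $\{(0,0,S):S\ge0\}$. The measure
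$$\bar Z=\langle\nu_y,\mathcal L\rangle\,dy+\mathfrak D$$
is required to satisfy
$$\int_U\nabla\varphi:d\bar Z+\int_\Omega\varphi(0,\cdot)\cdot(\rho_0,m_0)\,dx=0\qquad\forall\varphi\in C_c^\infty([0,T)\times\Omega;\mathbb R^N).\tag{1.2}$$
We write $z(y)$ for the density of the absolutely continuous part of $\bar Z$.

The case $\mathfrak D=0$ is the notion used in [CFKW]. Weak solutions correspond to $\mathfrak D=0$ and $\nu=\boldsymbol\delta_{(\rho,\sqrt\rho v)}$. As in the weak formulation of [CFKW], the test functions vanish near $\partial\Omega$, so no boundary condition is enforced.

A sequence $(\rho_n,\xi_n)$ *generates* $(\nu,\mathfrak D)$ if it generates the Young measure $\nu$ and $\mathcal L(\rho_n,\xi_n)\to\bar Z$ weakly* as measures on $\overline U$. For weak solutions, (1.2) then forces the initial data to converge to $(\rho_0,m_0)$ in distributions.

A continuous $f:\mathbb S\to\mathbb R$ is *quasiconvex* if $f(\int Z)\le\int f(Z)$ for all smooth divergence-free $Z:\mathbb T^N\to\mathbb S$. Let $\mathcal F$ be the class of Lipschitz quasiconvex functions that are bounded on $\mathcal C$.

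### 1.2 Previous results

For the incompressible equations, every measure-valued solution is generated by weak solutions [SW]. Chiodaroli, Feireisl, Kreml and Wiedemann [CFKW] showed that this fails in the compressible case. They proved that Jensen's inequality is necessary for generation by equi-integrable weak solutions, and asked whether it is sufficient. Gallenmüller and Wiedemann [GW1] constructed admissible measure-valued solutions that are generated neither by weak solutions nor by vanishing viscosity.

To my knowledge, the best sufficient condition is [GW2, Theorem 1.1]. It concerns the single pressure law $p=\rho^{1+2/d}$ on the torus, and assumes:

* a positive lower bound on the density;
* a stronger Jensen inequality, for truncated quasiconvex envelopes, which forces compact support;
* a barycenter that is the sum of a continuous field and a field with a $W^{2,\infty}$ potential.

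It produces a uniformly bounded generating sequence. To obtain energy-admissible solutions, [GW2, Theorem 1.2] further assumes that the energy is constant on the support of each $\nu_y$ and continuous in $y$. As that paper points out, a gap remains between the necessary and the sufficient conditions.

The papers [CVY, BM] use regularized generalized solutions as subsolutions, for $\gamma\le1+2/d$, to prove that wild initial data are dense. They do not prescribe the Young measure.

### 1.3 New results

**Theorem 1.** *For a measure-valued solution $(\nu,\mathfrak D)$, the following are equivalent.*

**(a)** *It is generated by weak solutions.*

**(b)** *It is generated by a sequence satisfying $\operatorname{div}(\mathcal L(\rho_n,\xi_n)+F_n)=0$ in $U$, where $F_n\to0$ in $L^1(U;\mathbb S)$.*

**(c)** *For almost every $y\in U$,*
$$f(z(y))\le\langle\nu_y,f\circ\mathcal L\rangle\qquad\text{for all }f\in\mathcal F.$$

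*Each solution in (a) can be chosen bounded, with density bounded away from zero.*

In particular, the converse of [CFKW, Theorem 3] holds.

**Corollary 2.** *A measure-valued solution $(\nu,0)$ is generated by weak solutions with $\rho_n^\gamma+|\xi_n|^2$ equi-integrable if and only if, for almost every $y$,*
$$f(\langle\nu_y,\mathcal L\rangle)\le\langle\nu_y,f\circ\mathcal L\rangle$$
*for all quasiconvex $f$ of at most linear growth.*

To discuss energy, set
$$P(\rho)=\rho\int_0^\rho\frac{p(s)}{s^2}\,ds,\qquad\Theta=P-\frac d2p,\qquad E(Z)=\frac12\operatorname{tr}S+\Theta(\rho).$$
Then $E\circ\mathcal L=\frac12|\xi|^2+P(\rho)$ is the usual energy density. For $p=\kappa\rho^\gamma$, the function $\Theta$ is convex exactly in the physical range $1<\gamma\le1+2/d$. Define the energy measure
$$\mathfrak E=\langle\nu_y,E\circ\mathcal L\rangle\,dy+\tfrac12\operatorname{tr}\mathfrak D.$$

**Theorem 3.** *Let $\Omega=\mathbb T^d$. Assume (c), and assume $\mathfrak E(I\times\mathbb T^d)\le E_0|I|$ for every open interval $I\subset(0,T)$, where $E_0<\infty$.*

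**(i)** *The solutions in (a) can be chosen with energy bounded uniformly in $n$ and $t$.*

**(ii)** *Suppose that $\Theta$ is convex and that $E_0=\int(\frac12|\xi_0|^2+P(\rho_0))\,dx$, where $m_0=\sqrt{\rho_0}\,\xi_0$ and $\xi_0=0$ on $\{\rho_0=0\}$. Then the solutions can be chosen so that their energy never exceeds its initial value, and*
$$(\rho_n,\xi_n)(0)\to(\rho_0,\xi_0)\quad\text{strongly in }L^\gamma\times L^2.$$

**Corollary 4.** *Consider finite-energy weak solutions of the compressible Navier–Stokes equations on $\mathbb T^d$, with Newtonian stress, viscosity coefficients tending to zero, and bounded initial energies. A subsequence generates a measure-valued solution, and every such limit is also generated by weak solutions of the Euler equations. If $\Theta$ is convex and the initial values of $(\rho,\xi)$ are fixed, the Euler solutions can be chosen as in Theorem 3(ii).*

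The two-state counterexamples of [CFKW, GW1] become an exact criterion.

**Corollary 5.** *Let $(\nu,0)$ be a measure-valued solution with $\nu=\lambda\boldsymbol\delta_{(\rho_1,\xi_1)}+(1-\lambda)\boldsymbol\delta_{(\rho_2,\xi_2)}$, where $\lambda\in(0,1)$ and both states depend measurably on $y$. It is generated by weak solutions if and only if, almost everywhere,*
$$\rho_1=\rho_2\qquad\text{or}\qquad|\sqrt{\rho_2}\,\xi_1-\sqrt{\rho_1}\,\xi_2|^2=(\rho_1-\rho_2)(p(\rho_1)-p(\rho_2)).$$

We do not treat $\gamma=1$, nonconvex pressures, or the local energy inequality. Our generating sequences are controlled in energy rather than uniformly in $L^\infty$.

### 1.4 Method

Jensen's inequality yields divergence-free fields that are close to $\mathcal C$ in $L^1$. Convex integration needs fields with values in $\mathcal C$. In [GW2] this step uses a Müller–Zhang truncation [Mü, G], which accounts for the $L^\infty$ hypotheses there.

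Our main tool, Proposition 4.1, makes this correction for the unbounded set $\mathcal C$ without any equi-integrability. We argue by duality and truncate the *dual* vector field. As in Lipschitz truncation [AF], that field is modified where a maximal function is large. Averaging over $k$ logarithmic scales makes the error telescope to $O(1/k)$, and Lemma 3.1 bounds this error in the norm dual to the energy.

## 2. Preliminaries

We use the Frobenius norm. The symmetric gradient is $\nabla^s$, the centered maximal operator is $M$, and $Q_r=(-r,r)^N$. The mollifier $\eta$ is smooth, radially nonincreasing and compactly supported in the unit ball. Constants may depend on $d$ and $p$.

The set $\mathcal C$ contains $0$ and is stable under adding $(0,0,S)$ with $S\ge0$. For $\rho>0$ put
$$R(Z)=S-\frac{m\otimes m}\rho-p(\rho)I,\qquad\Gamma(Z)=\Big(\rho,\frac m{\sqrt\rho},\operatorname{tr}R(Z)\Big).$$
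The interior of $\mathcal C$ is $\mathcal C^\circ=\{\rho>0,\ R(Z)>0\}$.

Let $q=2\gamma/(\gamma-1)$, and let $e_0$ be the time direction. Every $Z\in\mathcal C$ is positive semidefinite and satisfies $p(\rho)\le|Z|$. Hence
$$|Z|\le\operatorname{tr}Z,\qquad|Ze_0|\le\rho^{1/2}|Z|^{1/2}\le C|Z|^{1-1/q}.\tag{2.1}$$

We use three published results.

**(F1)** [FM, Proposition 3.4]. Quasiconvex functions are convex along lines whose direction is a singular matrix. If $g$ is Lipschitz and bounded below, then
$$\mathcal Qg(a)=\inf\Big\{\int_{\mathbb T^N}g(Z):\ Z\text{ smooth},\ \operatorname{div}Z=0,\ \int Z=a\Big\}$$
is quasiconvex. It is clearly also Lipschitz. The constant rank hypothesis of [FM] holds because $Z\mapsto Zn$ is onto for $n\ne0$.

**(F2)** [S, Theorem 2.1]. A smooth, periodic, divergence-free, positive semidefinite field $Z$ satisfies $\int(\det Z)^{1/d}\le(\det\int Z)^{1/d}$.

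**(F3)** [T, Chapter II]. For a smooth vector field $\phi$ on $\overline{Q_4}$ there is an affine $a$ with $\nabla^sa=0$ and $\|\phi-a\|_{L^{N/d}}\le C\|\nabla^s\phi\|_{L^1}$.

**Lemma 2.1.** *Let $W:\mathbb R^N\to\mathbb S$ be smooth and divergence-free. Assume it is either periodic with mean zero, or of the form $A\sin(n\cdot y)$ with $|n|=1$. For $\zeta\in C_c^\infty$ there are smooth divergence-free symmetric fields $W_l$, supported in $\operatorname{supp}\zeta$, with $\|W_l-\zeta W(l\,\cdot)\|_\infty\to0$.*

*Proof.* For symmetric $\Psi$, the field
$$\mathcal B\Psi=\Delta\Psi-2\nabla^s\operatorname{div}\Psi+(\operatorname{div}\operatorname{div}\Psi)I_N$$
is symmetric and divergence-free. Take $\Psi=\Delta^{-1}W$, which is $-W$ in the second case. Then $\operatorname{div}\Psi=0$ and $\mathcal B\Psi=W$. Set $W_l=l^{-2}\mathcal B(\zeta\Psi(l\,\cdot))$. ∎

## 3. A local estimate for dual vector fields

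**Lemma 3.1.** *Let $\phi=(u,w):\overline{Q_4}\to\mathbb R\times\mathbb R^d$ be smooth and let $h\ge0$. Suppose that*
$$\nabla^s\phi(y):Y\le h(y)+|Y|\quad(y\in Q_4,\ Y\in\mathcal C),\qquad\int_{Q_4}(h+|\nabla^s\phi|)\le1.$$
*Then there is an affine map $(a_0,a')$ such that*
$$\|u-a_0\|_{L^q(Q_1)}+\|w-a'\|_{L^\infty(Q_1)}\le C.$$

*Proof.* Subtract from $\phi$ the identity map and the affine map given by (F3). By (2.1), we may then assume
$$\nabla^s\phi:Y\le h\quad(Y\in\mathcal C),\qquad\|h\|_1+\|\nabla^s\phi\|_1+\|\phi\|_{N/d}\le C.\tag{3.1}$$

**Step 1: $w$ is bounded.** Let $n=(1,0)$ or $n=(1,e_i)$. Since $\partial_n(\phi\cdot n)=n\cdot\nabla^s\phi\,n$, for $y\in Q_3$ we have
$$|\phi(y)\cdot n|\le C\int_0^1(|\phi|+|\nabla^s\phi|)(y+sn)\,ds.$$
Therefore $\int_{(-3,3)^d}|w(t,x)|\,dx\le C$ for every $|t|<3$.

Testing (3.1) with arbitrarily large $(0,0,S)$, $S\ge0$, gives $\nabla_x^sw\le0$. Thus $(w(t,x+x')-w(t,x))\cdot x'\le0$.

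Let $(t,x)\in Q_2$ with $w(t,x)\neq0$. Take $x'$ in the ball of radius $1/4$ about $-w(t,x)/(2|w(t,x)|)$. The last inequality gives $|w(t,x)|\le3|w(t,x+x')|$. Averaging in $x'$ bounds $w$ on $Q_2$.

After dividing $\phi$ and $h$ by a constant, we may assume $|w|\le1$ on $Q_2$. Put $b=-\operatorname{div}_xw\ge0$.

**Step 2: a transport inequality.** Let $\theta=1/(dN)$. Choose $\alpha>0$ with $q-2-\theta<\alpha<q-2$. Then $\beta:=2-\alpha(\gamma-1)>0$.

For $\ell\ge1$ and $v\in\mathbb R^d$, put $D_v=\ell^{-1}\partial_t+v\cdot\nabla_x$. Test (3.1) with
$$Y=\ell^\alpha(1,\ell v)\otimes(1,\ell v)+p(\ell^\alpha)J.$$
At every point and for every $v$, this gives
$$D_v(u/\ell)+v\cdot D_vw\le H_\ell:=\ell^{-2-\alpha}h+C\ell^{-\beta}b.\tag{3.2}$$
For constant $v$ with $|v|\le1$, the left side is $D_v(u/\ell+v\cdot w)$. For $v=w(y)$, it is $D_w(u/\ell+|w|^2/2)$. In both cases (3.2) has the form $D_vV\le H_\ell$, with $|V-u/\ell|\le1$ on $Q_2$.

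**Step 3: level sets.** For $n\ge1$ define
$$\ell_n=4^n,\qquad A_n=Q_{1+1/n}\cap\{u>\ell_n\},\qquad\Pi_n=\int_{A_n}(H_{\ell_n}+n^2).$$
Choose $\zeta\in C_c^\infty(Q_{1+1/n};[0,1])$ equal to $1$ on $Q_{1+1/(n+1)}$, with $|\nabla\zeta|\le Cn^2$. Fix a smooth nondecreasing $\chi$ equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$.

Take $\ell=\ell_n$ in Step 2. In both cases, $\zeta\chi(V)=1$ on $A_{n+1}$, and
$$D_v(\zeta\chi(V))\le C(H_{\ell_n}+n^2)\mathbf 1_{A_n}.\tag{3.3}$$
For $v=w$, the integral of the left side is $\int\zeta\chi(V)b$. Hence
$$\int_{A_{n+1}}b\le C\Pi_n.\tag{3.4}$$

Next take $v\in\{0,e_1,\dots,e_d\}$ and use the coordinates $(\ell_nt,x)$. In these coordinates $D_v$ is differentiation along $(1,v)$. On each line in this direction that meets $A_{n+1}$, the function $\zeta\chi(V)$ rises from $0$ to $1$. By (3.3), the projection of the rescaled set $A_{n+1}$ along $(1,v)$ has measure at most $C\ell_n\Pi_n$.

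These $N$ directions form a basis, so the Loomis–Whitney inequality gives
$$(\ell_n|A_{n+1}|)^{d/N}\le C\ell_n\Pi_n.$$
By (3.1) and Chebyshev's inequality, $\ell_n|A_{n+1}|\le C\ell_n^{-1/d}$. Consequently
$$|A_{n+1}|\le C\Pi_n(\ell_n|A_{n+1}|)^{1/N}\le C\ell_n^{-\theta}\Pi_n.\tag{3.5}$$

Combining (3.4) and (3.5),
$$\Pi_{n+1}\le C\ell_n^{-2-\alpha}+C(\ell_n^{-\beta}+n^2\ell_n^{-\theta})\Pi_n.$$
The coefficient of $\Pi_n$ tends to zero, and $\Pi_1\le C$. Thus $\ell_n^{2+\alpha}\Pi_n\le C$ for all $n$. Now (3.5) gives $|A_{n+1}|\le C\ell_n^{-2-\alpha-\theta}$. Since $2+\alpha+\theta>q$, we obtain $\int_{Q_1}u_+^q\le C$.

Finally, $\mathcal C$ is invariant under $m\mapsto-m$. The same argument therefore applies to $(-u(-t,x),w(-t,x))$, and bounds $u_-$. ∎

## 4. Restoring the convex constraint

**Proposition 4.1.** *Let $z\in\mathcal C^\circ$. Let $Z_n:\mathbb T^N\to\mathbb S$ be smooth and divergence-free, with mean $z$ and $\int\operatorname{dist}(Z_n,\mathcal C)\to0$. Then there are smooth divergence-free $Y_n:\mathbb T^N\to\mathcal C$, with mean $z$, such that $Y_n-Z_n\to0$ in measure.*

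*Proof.* Constants in this proof may depend on $z$. Fix one field $Z=Z_n$. Let $\hat Z$ be its pointwise nearest-point projection onto $\mathcal C$, and assume $\tau:=\|Z-\hat Z\|_1\le1$. Since $0\in\mathcal C$, we have $|\hat Z|\le|Z|$. By (2.1), $\|Z\|_1\le C$.

Define the continuous weight
$$\omega=(1+M|Z|)^{-1}.$$
We claim that for every $\varepsilon>0$, if $\tau$ is small depending only on $\varepsilon$ and $z$, there is a smooth divergence-free $Y:\mathbb T^N\to\mathcal C$ with mean $z$ and
$$\int\omega|Y-Z|\le2\varepsilon.\tag{4.1}$$
This suffices. Indeed, the weak $(1,1)$ inequality then gives $\int\min(1,|Y-Z|)\le C/\lambda+2\varepsilon(1+\lambda)$ for every $\lambda>0$.

Suppose that no such $Y$ exists.

**Step 1: separation.** Consider the convex set
$$\mathcal K=\Big\{\Big(\operatorname{div}Y,\int Y,s\Big):\ Y\in L^1(\mathbb T^N;\mathcal C),\ s\ge\int\omega|Y-Z|\Big\}$$
in $\mathcal D'(\mathbb T^N;\mathbb R^N)\times\mathbb S\times\mathbb R$, with the weak* topology.

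The point $(0,z,\varepsilon)$ is not in its closure. Otherwise, by (2.1), an approximating net of fields would eventually be bounded in $L^1$. A subnet would converge to a divergence-free measure $Y$ with mean $z$ and $\int\omega\,d|Y-Z|\le\varepsilon$. The mollifications of $Y$ take values in $\mathcal C$. Since $\omega$ and $Z$ are continuous, a fine enough mollification would satisfy (4.1).

By Hahn–Banach there are $\lambda\in\mathbb R$ and a smooth vector field $\phi$, the sum of a linear and a periodic field, such that $B=\nabla^s\phi$ satisfies
$$\int B:Y-\lambda s<\bar B:z-\lambda\varepsilon,\qquad\bar B:=\int B,$$
for all $Y,s$ in the definition of $\mathcal K$. Letting $s\to\infty$ shows $\lambda\ge0$. Taking $Y\equiv z$ shows $\lambda\ne0$. We normalize $\lambda=1$.

Put
$$g(y)=\sup_{Y\in\mathcal C}\big(B(y):Y-\omega(y)|Y-Z(y)|\big).$$
The supremum can be taken over a countable dense set, and finite maxima are realized by simple functions $Y(y)$. Monotone convergence gives
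$$\int g\le\bar B:z-\varepsilon.\tag{4.2}$$

Let $h=g+\omega|Z|$. Taking $Y=0$ shows $h\ge0$. Moreover,
$$h\le g+1,\qquad B(y):Y\le h(y)+\omega(y)|Y|\quad(Y\in\mathcal C).\tag{4.3}$$
Choose $\beta>0$ such that the closed ball of radius $\beta$ about $z$ lies in $\mathcal C$. Take $Y=z+\beta B/|B|$ in the definition of $g$, with $Y=z$ where $B=0$. Then (4.2) gives $\beta\|B\|_1\le C$. Using (4.2) again,
$$\int(h+|B|)\le C.\tag{4.4}$$

**Step 2: truncation of $\phi$.** Let $L,k\ge1$ be large. Define
$$G=\{M(h+|B|)\le L\},\qquad O=\mathbb T^N\setminus G,\qquad r(y)=\tfrac12\operatorname{dist}(y,G).$$
The set $O$ is open and $|O|\le C/L$. In particular $r<1/10$ when $L$ is large. We identify these objects with their periodic extensions.

Write $\phi_s=\phi*\eta_s$. Set $\psi=\phi$ on $G$, and
$$\psi(y)=\frac1k\int_{e^{-k}r(y)}^{r(y)}\phi_s(y)\,\frac{ds}s\qquad(y\in O).$$
Since $\phi$ is smooth and $\eta$ is even, $\psi-\phi=O(r^2)$ and $\nabla(\psi-\phi)=O(r)$ on $O$, with constants depending on $\phi$. Hence $\psi-\phi$ is periodic and Lipschitz, and its gradient vanishes almost everywhere on $G$. As $\operatorname{div}Z=0$,
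$$\int\nabla^s\psi:Z=\bar B:z.\tag{4.5}$$

Almost everywhere on $O$,
$$\nabla^s\psi=\tilde B+\frac1k\operatorname{sym}(D\otimes\nabla r),\tag{4.6}$$
where
$$D(y)=\frac{\phi_{r(y)}(y)-\phi_{e^{-k}r(y)}(y)}{r(y)},\qquad\tilde B(y)=\int K(y,y')B(y')\,dy',$$
$$K(y,y')=\frac1k\int_{e^{-k}r(y)}^{r(y)}\eta_s(y-y')\,\frac{ds}s.$$

**Step 3: the error term.** Write $D=(D_0,D')$. We show that, with $C$ independent of $k$,
$$\|D'\|_{L^\infty(O)}+\|D_0\|_{L^q(O)}\le CL,\qquad\|\nabla^s\psi\|_\infty\le CLe^{Nk}.\tag{4.7}$$

Fix $y_0\in O$ and put $r_0=r(y_0)$. There is a point of $G$ at distance $2r_0$ from $y_0$. The average of $h+|B|$ over $y_0+3r_0Q_4$ is therefore at most $CL$. By (4.3), Lemma 3.1 applies to $\phi(y_0+3r_0\,\cdot)/(C_1Lr_0)$ for a suitable constant $C_1$.

Thus $\phi$ differs by an affine map from a field $(u,w)$ satisfying, on $Q'=y_0+3r_0Q_1$,
$$\|w\|_{L^\infty(Q')}\le CLr_0,\qquad\int_{Q'}|u|^q\le C(Lr_0)^qr_0^N.$$
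Affine maps do not contribute to $D$. For $|y-y_0|<r_0$ we have $r_0/2\le r(y)\le3r_0/2$, and the averages defining $D(y)$ only involve points of $Q'$. Hence
$$|D'(y)|\le CL,\qquad|D_0(y)|\le Cr_0^{-1}M(u\mathbf 1_{Q'})(y).$$
The maximal theorem gives $\int_{|y-y_0|<r_0}|D_0|^q\le CL^qr_0^N$. By Vitali's lemma, $O$ is covered by such balls whose concentric fifths are disjoint. Summing proves the first part of (4.7).

All the mollification radii above are at least $e^{-k}r_0/2$. The $L^1(Q')$ bounds on $B,u,w$ therefore give $|\tilde B|+|D|\le CLe^{Nk}$. Since $|B|\le L$ on $G$, the second part of (4.7) follows.

By (2.1), (4.7) and Hölder's inequality,
$$\frac1k\int_O|(D\otimes\nabla r):\hat Z|\le\frac Ck\int_O\big(|D'||\hat Z|+|D_0||\hat Z|^{1-1/q}\big)\le\frac{CL}k.\tag{4.8}$$

**Step 4: the main term.** For $y\in O$ we have $\int K(y,y')\,dy'=1$. If $K(y,y')\ne0$, then $\frac12r(y)\le r(y')\le\frac32r(y)$. In that case $y'\in O$, and
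$$[e^{-k}r(y),r(y)]\subset[\tfrac23e^{-k}r(y'),2r(y')].$$
The last interval has logarithmic length $k+\log3$. Hence, for $f\ge0$,
$$\int_OK(y,y')f(y)\,dy\le(1+2/k)\,\mathbf 1_O(y')\,Mf(y').$$

Apply (4.3) at $y'$ with $Y=\hat Z(y)$. Since $\omega M|Z|\le1$, we get
$$\begin{aligned}\int_O\tilde B:\hat Z&\le\int_O\int K(y,y')\big(h(y')+\omega(y')|Z(y)|\big)\,dy'\,dy\\&\le(1+2/k)\int_O(h+1)\ \le\ \int_Og+2|O|+C/k.\end{aligned}\tag{4.9}$$
On $G$, the definition of $g$ gives $\int_GB:\hat Z\le\int_Gg+\tau$.

Combining this with (4.5)–(4.9),
$$\bar B:z\le\int g+C\Big(\frac1L+\frac Lk+Le^{Nk}\tau\Big).$$
Choose $L$ large, then $k$ large, then $\tau$ small, so that the last term is less than $\varepsilon$. This contradicts (4.2). ∎

## 5. From Jensen's inequality to strict subsolutions

A *cell* is a divergence-free $W\in C_c^\infty((0,1)^N;\mathbb S)$. Every cell has mean zero. The *law* of a function on the unit cube is the image of Lebesgue measure under it. We metrize narrow convergence by the bounded Lipschitz distance $d_{BL}$.

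### 5.1 Homogeneous measures

The next proof combines Proposition 4.1 with the separation argument of Kinderlehrer and Pedregal [KP].

**Lemma 5.1.** *Let $a\in\mathcal C^\circ$, and let $\mu$ be a probability measure on $\mathcal C$ with $f(a)\le\langle\mu,f\rangle$ for all $f\in\mathcal F$. Then there are cells $W_n$ such that $a+W_n$ takes values in $\mathcal C^\circ$ and its law converges to $\mu$. The densities $\rho_n$ of these fields satisfy $\int\Theta(\rho_n)\to\langle\mu,\Theta\rangle$.*

*Proof.* Let $\mathcal G$ be the narrow closure of the laws of fields $a+W$ with values in $\mathcal C^\circ$, where $W$ is a cell. Placing rescaled cells in disjoint subcubes shows that $\mathcal G$ is convex.

The set $\mathcal G$ contains the law of every smooth divergence-free $Y:\mathbb T^N\to\mathcal C$ with mean $a$. To see this, apply Lemma 2.1 to $Y-a$, with $\zeta\in C_c^\infty((0,1)^N)$ and $0\le\zeta\le1-\theta$. The fields $a+\zeta(Y(l\,\cdot)-a)$ stay in a fixed compact subset of $\mathcal C^\circ$. Let $l\to\infty$, and then let $\theta\to0$ and $\zeta\to1$.

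Suppose $\mu\notin\mathcal G$. By separation, some bounded Lipschitz $F$ satisfies
$$\langle\mu,F\rangle<\inf_{\mu'\in\mathcal G}\langle\mu',F\rangle.$$
By (F1), $f_n=\mathcal Q(F+n\operatorname{dist}(\cdot,\mathcal C))$ is Lipschitz and quasiconvex. On $\mathcal C$ we have $\inf F\le f_n\le F$. Hence $f_n\in\mathcal F$ and $f_n(a)\le\langle\mu,F\rangle$.

There are therefore smooth periodic divergence-free fields $Z_n$, with mean $a$, such that
$$\int F(Z_n)+n\int\operatorname{dist}(Z_n,\mathcal C)\le\langle\mu,F\rangle+1/n.$$
Since $F$ is bounded, Proposition 4.1 applies. It gives fields $Y_n$ whose laws lie in $\mathcal G$ and which satisfy $\limsup\int F(Y_n)\le\langle\mu,F\rangle$. This is a contradiction, so $\mu\in\mathcal G$.

Finally, $\det Z\ge\rho\,p(\rho)^d$ on $\mathcal C^\circ$. By (F2), $\rho_n$ is bounded in $L^{\gamma+1/d}$. Thus $\Theta(\rho_n)$ is equi-integrable, which proves the last assertion. ∎

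We next move the measure into $\mathcal C^\circ$. Vacuum needs care, because $\mathcal L(0,\xi)=\mathcal L(0,-\xi)$. Put
$$Z_*=(1,0,(p(1)+1)I),\qquad A_\delta Z=(1-\delta)Z+\delta Z_*\qquad(0<\delta<1).$$
Then $A_\delta\mathcal C\subset\mathcal C^\circ$, and $f\circ A_\delta\in\mathcal F$ whenever $f\in\mathcal F$.

**Lemma 5.2.** *Let $z\in\mathcal C$, and let $\sigma$ be a probability measure on $X$ with $\langle\sigma,\rho^\gamma\rangle<\infty$. Suppose $f(z)\le\langle\sigma,f\circ\mathcal L\rangle$ for all $f\in\mathcal F$, and let $\varepsilon>0$. For every sufficiently small $\delta$ there is a cell $W$ such that $V=A_\delta z+W$ takes values in $\mathcal C^\circ$, and*
$$d_{BL}(\operatorname{law}\Gamma(V),\sigma\otimes\boldsymbol\delta_0)<\varepsilon,\qquad\int E(V)<\tfrac12J:z+\langle\sigma,\Theta\rangle+\varepsilon.$$

*Proof.* We define probability measures $\pi^\delta_{\rho,\xi}$ on $\mathcal C^\circ$ with barycenter $A_\delta\mathcal L(\rho,\xi)$. For $\rho>0$, take the Dirac mass.

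For $\rho=0$, write $A_\delta\mathcal L(0,\xi)=(\delta,0,S)$. Let $\theta=\delta^{(\gamma-1)/(2\gamma)}$, so that $p(\delta/\theta)=o(\delta)$. For $0<s\le\delta$, define $Z_1,Z_2$ by
$$Z_1=(s^2,\ s\sqrt{1-\delta}\,\xi,\ S),\qquad(1-\theta)Z_1+\theta Z_2=(\delta,0,S).$$
We have $R(Z_1)=(\delta(p(1)+1)-p(s^2))I$. As $s\to0$, $Z_2$ tends to $(\delta/\theta,0,S)$. This limit lies in $\mathcal C^\circ$ for all $\xi$ once $\delta$ is small.

Let $s$ be the first term of the sequence $2^{-i}\delta$ for which $Z_1,Z_2\in\mathcal C^\circ$. It depends measurably on $\xi$. Set
$$\pi^\delta_{0,\xi}=(1-\theta)\boldsymbol\delta_{Z_1}+\theta\boldsymbol\delta_{Z_2}.$$
The matrix $Z_1-Z_2$ annihilates $(0,n)$ for every $n\perp\xi$, so it is singular.

By (F1), the measure $\mu^\delta=\int\pi^\delta_{\rho,\xi}\,d\sigma$ satisfies
$$\langle\mu^\delta,f\rangle\ge\langle\sigma,f\circ A_\delta\circ\mathcal L\rangle\ge f(A_\delta z)\qquad(f\in\mathcal F).$$
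For every $(\rho,\xi)$, the image $\Gamma_\#\pi^\delta_{\rho,\xi}$ tends to $\boldsymbol\delta_{(\rho,\xi,0)}$ as $\delta\to0$. The densities in the support of $\pi^\delta_{\rho,\xi}$ are at most $1+\rho$. Dominated convergence gives
$$\Gamma_\#\mu^\delta\to\sigma\otimes\boldsymbol\delta_0,\qquad\langle\mu^\delta,\Theta\rangle\to\langle\sigma,\Theta\rangle.$$

Now apply Lemma 5.1 to $A_\delta z$ and $\mu^\delta$. The first conclusion follows because $\Gamma$ is continuous on the open set $\mathcal C^\circ$, which carries $\mu^\delta$. The second follows from $\int E(V)=\frac12J:A_\delta z+\int\Theta(V_{00})$. ∎

### 5.2 Regularizing the barycenter

Let $\mathfrak e(y)=\frac12J:z(y)+\langle\nu_y,\Theta\rangle$. This is the density of the absolutely continuous part of $\mathfrak E$.

**Lemma 5.3.** *There are $T_j>T$, continuous divergence-free fields $Z_j:[0,T_j]\times\overline\Omega\to\mathcal C$, and continuous functions $\mathfrak e_j$ such that $Z_j\to\bar Z$ weakly\* on $\overline U$ and $(Z_j,\mathfrak e_j)\to(z,\mathfrak e)$ in measure on $U$.*

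*Under the assumptions of Theorem 3(i), we can also arrange*
$$\sup_t\int\mathfrak e_j(t,x)\,dx\le E_0,\qquad0\le J:Z_j\le C\mathfrak e_j.$$
*If moreover $\Theta$ is convex, then $E(Z_j)\le\mathfrak e_j$.*

*Proof.* By (1.1), there is $\lambda_0\in(0,1)$ with $p(\lambda_0\rho)\le\frac12\lambda_0p(\rho)$ for all $\rho$. For small $s>0$, define
$$\lambda=1-s+s\lambda_0,\qquad c^3=(1-s+s\lambda_0/2)/\lambda.$$
Both $\lambda$ and $c$ are less than $1$ and tend to $1$ as $s\to0$. Convexity gives
$$p(\lambda\rho)\le\lambda c^3p(\rho).\tag{5.1}$$
Take $s=s_j\to0$ and $0<r<(1-c)T/2$. Choose $T_j>T$ with $2r+cT_j<T$. Write $(\rho,m,S)=\bar Z*\eta_r$. At distance at least $r$ from $\partial U$, this field is smooth, divergence-free and $\mathcal C$-valued.

**The torus.** Put $\Phi(t,x)=(r+ct,x)$ and
$$Z_j=\lambda(\rho,cm,c^2S)\circ\Phi,\qquad\mathfrak e_j=(\mathfrak E*\eta_r)\circ\Phi.$$
The field $Z_j$ is divergence-free, and it lies in $\mathcal C$ by (5.1). Mollifications of a finite measure on $U$ converge to it weakly*, and converge almost everywhere to its absolutely continuous density. Since $\Phi\to\mathrm{id}$ in $C^1$, the asserted convergences follow.

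The bound on $\int\mathfrak e_j\,dx$ is immediate, and $J:\bar Z\le C\mathfrak E$ gives $J:Z_j\le C\mathfrak e_j$. If $\Theta$ is convex, it is nonnegative and nondecreasing, because $|\Theta|\le C\rho^\gamma$. The classical Jensen inequality then gives $E(Z_j)\le\mathfrak e_j$.

**Bounded domains.** Let $V\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ point strictly inward on $\partial\Omega$. For small $\kappa>0$ put
$$\Phi(t,x)=(r+ct,\ x+\kappa V(x)),\qquad A=(I+\kappa DV)^{-1},\qquad\jmath=\det(I+\kappa DV).$$
Let $\lambda'=\lambda/\max\jmath$. Choose $\kappa\le s$ so small that $\lambda'\jmath AA^T\ge\lambda cI$. Then choose $r$ also smaller than the distance from $(\mathrm{id}+\kappa V)(\overline\Omega)$ to $\partial\Omega$. By (5.1), the field
$$\tilde Z=\lambda'\jmath\,\big(\rho\circ\Phi,\ cA(m\circ\Phi),\ c^2A(S\circ\Phi)A^T\big)$$
takes values in $\mathcal C$.

The Piola identity gives $\operatorname{div}\tilde Z=(0,G)$, where, summing over repeated indices,
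$$G_i=\lambda'c^2\jmath\,(\partial_lA_{ik})A_{ln}\,S_{kn}\circ\Phi.$$
Thus $\|G\|_1\le C\kappa$. Extend $G$ continuously to $[0,T_j]\times\mathbb R^d$, with compact support and $\|G\|_1\le C\kappa$. Let $\Sigma$ be the diagonal matrix with entries
$$\Sigma_{ii}=\int_{-\infty}^{x_i}G_i^-\,dx_i'+\int_{x_i}^\infty G_i^+\,dx_i'.$$
Then $\Sigma\ge0$, $\operatorname{div}_x\Sigma=-G$ and $\|\Sigma\|_{L^1(U)}\le C\kappa$.

Set $Z_j=\tilde Z+(0,0,\Sigma)$. The convergences follow as on the torus. For $\mathfrak e_j$, take any continuous approximations of $\mathfrak e$ in measure. ∎

### 5.3 Gluing

**Proposition 5.4.** *Assume (c). There are $T_n>T$ and continuous divergence-free fields $Y_n:[0,T_n]\times\overline\Omega\to\mathcal C^\circ$ such that $Y_n\to\bar Z$ weakly\* on $\overline U$, and $\Gamma(Y_n)$ generates $\nu\otimes\boldsymbol\delta_0$ on $U$.*

*Under the assumptions of Theorem 3(i), the numbers $\sup_{t\le T_n}\int E(Y_n)\,dx$ are bounded. If $\Theta$ is convex, their upper limit is at most $E_0$.*

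*Proof.* Fix $\varepsilon>0$. For a cell $W$, let $\mathcal O_W$ be the set of triples $(a,\sigma,b)\in\mathbb S\times\operatorname{Prob}(X)\times\mathbb R$ such that $a+W\in\mathcal C^\circ$ on $[0,1]^N$ and
$$d_{BL}(\operatorname{law}\Gamma(a+W),\sigma\otimes\boldsymbol\delta_0)<\varepsilon,\qquad\int E(a+W)<b+\varepsilon.$$
These sets are open. Let $\mathcal O$ be their union. By Lemma 5.2, we can fix $\delta<\varepsilon$ such that $(A_\delta z(y),\nu_y,\mathfrak e(y))\in\mathcal O$ outside a set of measure less than $\varepsilon$.

Choose continuous maps $\nu^j:\overline U\to\operatorname{Prob}(X)$ converging to $\nu$ in measure, for instance by extension and mollification. Take $Z_j,\mathfrak e_j$ from Lemma 5.3. For large $j$, the continuous map $(A_\delta Z_j,\nu^j,\mathfrak e_j)$ also lies in $\mathcal O$ outside a subset of $U$ of measure less than $\varepsilon$.

By Vitali's theorem, there are finitely many disjoint closed balls $B_i\subset U$, covering all but measure $\varepsilon$, each of which is mapped into a single set $\mathcal O_{W_i}$.

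To control every time slice we use a staggered grid, adapting an idea of [DS]. Consider the tiles
$$n^{-1}\big((0,1)^N+(l+\sqrt2\,k_1,\ k)\big),\qquad l\in\mathbb Z,\ k\in\mathbb Z^d.$$
In each tile contained in $B_i$, add to $A_\delta Z_j$ the rescaled copy of $W_i$. Call the result $Y_n$. It is continuous and divergence-free, and takes values in a compact subset of $\mathcal C^\circ$ independent of $n$.

Write $B_i(t)$ for the time slice of $B_i$. For every continuous $H$ on $\overline U\times\mathcal C^\circ$, we have, uniformly in $t$,
$$\int_{B_i(t)}H(y,Y_n(y))\,dx\longrightarrow\int_{B_i(t)}\int_{(0,1)^N}H\big(y,A_\delta Z_j(y)+W_i(y')\big)\,dy'\,dx.\tag{5.2}$$
Indeed, by uniform continuity we may freeze the slow variable $y$ on small spatial cubes. The slice meets column $k$ at relative height $nt-\sqrt2k_1$ modulo $1$. These heights are equidistributed, uniformly in the starting point of the irrational rotation. Finally, the incomplete tiles lie within $C/n$ of $\partial B_i$, and the measures of the slices of this shell tend to zero uniformly.

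By (5.2), $Y_n\rightharpoonup A_\delta Z_j$. On the balls, the Young measure generated by $\Gamma(Y_n)$ is within $\varepsilon$ of $\nu^j\otimes\boldsymbol\delta_0$, and the limiting energy density is at most $\mathfrak e_j+\varepsilon$.

Outside the balls, the energy density is $E(A_\delta Z_j)$. In the setting of Theorem 3 this is at most $C(1+\mathfrak e_j)$, since $E(Z)\le C\,J:Z$ on $\mathcal C$. If $\Theta$ is convex, then so is $E$, and the bound improves to $\mathfrak e_j+\delta E(Z_*)$.

Let $n\to\infty$, then $j\to\infty$, then $\varepsilon\to0$, and take a diagonal sequence. Countably many test functions suffice for this, because convergence of $\int_U\operatorname{tr}Y_n$ bounds the $L^1$ norms by (2.1). ∎

## 6. Convex integration

The next lemma uses the method of De Lellis and Székelyhidi [DS]. Closely related statements appear in [CVY, DSW]. We prove the version we need.

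**Lemma 6.1.** *Let $Y:[0,T']\times\overline\Omega\to\mathcal C^\circ$ be continuous and divergence-free, and write $\Gamma(Y)=(\rho,\xi,\operatorname{tr}R(Y))$. There are uniformly bounded weak solutions $(\rho_l,\xi_l)$ on $(0,T')\times\Omega$ such that $\rho_l\to\rho$ uniformly and*
$$\mathcal L(\rho_l,\xi_l)\overset*\rightharpoonup Y,\qquad|\xi_l-\xi|^2\overset*\rightharpoonup\operatorname{tr}R(Y)\qquad\text{in }L^\infty.$$
*For almost every $t$, each solution has total energy $\int_\Omega E(Y(t,x))\,dx$.*

*Proof.* Consider the compact set
$$\mathcal K=\{Z\in\mathcal C:\ Z_{00}\ge\tfrac12\min\rho,\ \operatorname{tr}Z\le1+\max\operatorname{tr}Y\}.$$
Constants $c>0$ below depend only on $\mathcal K$.

**Segments.** Let $Z=(\rho',m',S')\in\mathcal K\cap\mathcal C^\circ$ and $v=m'/\rho'$. Let $e$ be a unit eigenvector of $R(Z)$ for its largest eigenvalue $\lambda$. Define
$$A=\big(0,\ e,\ v\otimes e+e\otimes v-2(v\cdot e)\,e\otimes e\big).$$
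Then $A_{00}=\operatorname{tr}A=0$, and $A$ annihilates $(-v\cdot n,n)$ for every $n\perp e$. Moreover,
$$R(Z+sA)=R(Z)-(2s\,v\cdot e+s^2/\rho')\,e\otimes e.$$
Thus $Z+sA\in\mathcal C^\circ$ for $|s|\le c\lambda$.

**Perturbations.** Let $Y'$ be continuous and divergence-free, with values in $\mathcal K\cap\mathcal C^\circ$. Cover most of the domain by finitely many small disjoint balls. Choose them so that the segment constructed at each center, translated to $Y'(y)$, stays in $\mathcal C^\circ$ throughout the closed ball.

On each ball, apply Lemma 2.1 to the corresponding plane wave, with a cutoff $0\le\zeta\le1$ equal to $1$ on most of the ball. We obtain divergence-free fields $W_l\rightharpoonup0$ such that $Y'+W_l$ stays in a fixed compact subset of $\mathcal C^\circ$, and
$$\|(W_l)_{00}\|_\infty+\|\operatorname{tr}W_l\|_\infty\to0,\qquad\liminf\|W_l\|_2\ge2c\|\operatorname{tr}R(Y')\|_2.$$

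The energy depends only on $Z_{00}$ and $\operatorname{tr}Z$, so $E(Y'+W_l)-E(Y')\to0$ uniformly. Every field $\chi(t)J$ is divergence-free, and adding it raises $E$ by $d\chi/2$. By adding such a field to $W_l$, with $\chi$ continuous and uniformly small, we make the total energy exactly equal to that of $Y'$ at each time.

**Iteration.** Fix a small $\varepsilon>0$ and put $Y^0=Y$. Choose successively perturbations $W^j$ as above, and set $Y^{j+1}=Y^j+W^j$, so that
$$\|W^j_{00}\|_\infty+\|\operatorname{tr}W^j\|_\infty+\|W^j\|_{H^{-1}}+\sum_{i<j}|(W^i,W^j)_{L^2}|\le\varepsilon2^{-j-1},$$
$$\|W^j\|_2\ge c\|\operatorname{tr}R(Y^j)\|_2.$$
All the $Y^j$ take values in $\mathcal K\cap\mathcal C^\circ$. Their boundedness and the almost orthogonality imply $\sum\|W^j\|_2^2<\infty$, and that $Y^j$ converges in $L^2$.

The limit is divergence-free, takes values in $\mathcal K$, and has $R=0$. It is therefore the lift of a bounded weak solution. Its $(\rho,m)$ component is weakly continuous in time, which defines its initial data. Its energy is as asserted.

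Let $\varepsilon=\varepsilon_l\to0$. The lifts converge weakly* to $Y$, while their densities and traces converge uniformly. Hence $\xi_l\overset*\rightharpoonup\xi$ and $|\xi_l|^2\to|\xi|^2+\operatorname{tr}R(Y)$ uniformly. Expanding $|\xi_l-\xi|^2$ finishes the proof. ∎

## 7. Proofs of the main results

### Theorem 1

The implication (a)⇒(b) is trivial.

**(c)⇒(a).** Take $Y_n$ from Proposition 5.4. Then $\operatorname{tr}R(Y_n)\to0$ in measure on $U$. For fixed $n$, apply Lemma 6.1 to $Y=Y_n$. Its solutions satisfy
$$\limsup_l\int_U\min(1,|\xi_l-\xi|^2)\le\int_U\min(1,\operatorname{tr}R(Y_n)).$$
We can therefore choose a diagonal sequence of solutions whose difference from the first two components of $\Gamma(Y_n)$ tends to zero in measure, and whose lifts converge weakly* to $\bar Z$. This sequence generates $(\nu,\mathfrak D)$. Each member is bounded and has density bounded away from zero.

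**(b)⇒(c).** We use the standard blow-up argument. Let $y_0$ be a Lebesgue point of $z$ and of $y\mapsto\nu_y$ in the metric $d_{BL}$, at which the singular part of $\bar Z$ has zero density. Almost every point has these properties. Put $z_0=z(y_0)$ and $Q=Q_{1/2}$, and fix $f\in\mathcal F$.

Rescale $\mathcal L(\rho_n,\xi_n)+F_n$ about $y_0$ and take a diagonal sequence. Since $f\circ\mathcal L$ is bounded and continuous, we obtain divergence-free fields $V_j$ on $Q_1$ with
$$V_j\to z_0\ \text{in }\mathcal D'(Q_1),\qquad\int_{Q_1}\operatorname{dist}(V_j,\mathcal C)\to0,\qquad\int_Qf(V_j)\to\langle\nu_{y_0},f\circ\mathcal L\rangle.$$
By (2.1), for every compact $K\subset Q_1$,
$$\limsup_j\int_K|V_j|\le|K|\operatorname{tr}z_0.\tag{7.1}$$

Let $\zeta\in C_c^\infty(Q;[0,1])$, and extend $W_j=\zeta(V_j-z_0)$ periodically. Its mean tends to zero. Its divergence $(V_j-z_0)\nabla\zeta$ is bounded in $L^1$ and tends to zero in distributions. By compact embedding, the divergence tends to zero in $W^{-1,s}$ for $1<s<N/d$.

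Solve the elliptic system $\operatorname{div}\nabla^s\varphi_j=\operatorname{div}W_j$ on the torus. Elliptic estimates give $\nabla^s\varphi_j\to0$ in $L^1$. Since $f$ is Lipschitz, its quasiconvexity inequality extends by mollification to $L^1$ fields. Applying it to $z_0+W_j-\nabla^s\varphi_j$ gives
$$f(z_0)\le\langle\nu_{y_0},f\circ\mathcal L\rangle+\operatorname{Lip}(f)\limsup_j\int_Q(1-\zeta)|V_j-z_0|.$$
By (7.1), the last term tends to zero as $\{\zeta=1\}$ exhausts $Q$. ∎

### Corollary 2

Necessity is [CFKW, Theorem 3]. Its proof, an application of [FM, Theorem 4.1] with exponent $1$, works in every dimension.

Conversely, the stated inequality implies (c), so Theorem 1 gives generating weak solutions. The nonnegative functions $\operatorname{tr}\mathcal L(\rho_n,\xi_n)$ have integrals converging to $\int_U\langle\nu,\operatorname{tr}\mathcal L\rangle$. Comparing with their truncations $\min(k,\operatorname{tr}\mathcal L)$ shows that they are equi-integrable. They dominate a multiple of $\rho_n^\gamma+|\xi_n|^2$. ∎

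### Theorem 3

Part (i) follows from the proof of (c)⇒(a), because Lemma 6.1 preserves total energy.

For (ii), Proposition 5.4 gives $\int E(Y_n)\,dx\le E_0+\varepsilon_n$ on $[0,T_n]$, with $\varepsilon_n\to0$. Add $\chi_n(t)J$ to $Y_n$, where $\chi_n\ge0$ is continuous, uniformly bounded and supported in $[0,2/n]$. Choose it so that the total energy equals $E_0+\varepsilon_n$ on $[0,1/n]$ and never exceeds that value. This changes neither limit in Proposition 5.4.

Construct generating solutions on $(0,T_n)$ as before. Following [CVY], restart the $n$th solution at a time $t_n\in(0,1/n)$ at which its weakly continuous representative has energy $E_0+\varepsilon_n$. Almost every time in that interval is eligible. Choose $t_n<T_n-T$ so small that the translation changes the solution and its lift by at most $1/n$ in $L^1(U)$.

The translated solutions still generate $(\nu,\mathfrak D)$. Their energy is at most its initial value for almost every time. By weak lower semicontinuity, the same holds for every time.

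Their initial data $(\rho_n^0,m_n^0)$ converge weakly to $(\rho_0,m_0)$ by (1.2) and the energy bound. Their initial energies tend to $E_0$. Both $\int P(\rho)$ and $\int|m|^2/\rho$ are weakly lower semicontinuous, so
$$\int P(\rho_n^0)\to\int P(\rho_0),\qquad\|\xi_n^0\|_2\to\|\xi_0\|_2.$$
It follows that
$$\int\big(P(\rho_n^0)-P(\rho_0)-P'(\rho_0)(\rho_n^0-\rho_0)\big)\to0.$$
Since $P$ is strictly convex, $\rho_n^0\to\rho_0$ in measure. Scheffé's lemma and $P\asymp\rho^\gamma$ then give convergence in $L^\gamma$.

Any weak $L^2$ limit $\xi$ of $\xi_n^0$ therefore satisfies $\sqrt{\rho_0}\,\xi=m_0$, so $\xi=\xi_0$ on $\{\rho_0>0\}$. Hence $\int\xi_n^0\cdot\xi_0\to\|\xi_0\|_2^2$. Together with convergence of the norms, this gives $\xi_n^0\to\xi_0$ in $L^2$. ∎

### Corollary 4

Let $\mathsf T_n$ be the viscous stress. The energy inequality bounds $\int\mathsf T_n:\nabla v_n$. For a Newtonian stress with vanishing coefficients, $|\mathsf T_n|^2\le o(1)\,\mathsf T_n:\nabla v_n$. Thus $F_n=(0,0,-\mathsf T_n)$ tends to zero in $L^2$.

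Pass to a subsequence that generates a Young measure $\nu$, and along which the lifts and initial data converge weakly*. The uniform energy bound excludes limiting mass at $t=0$ and $t=T$. It also makes the density and momentum equi-integrable. The defect $\mathfrak D$ therefore has only a spatial block, which is nonnegative by Fatou's lemma for Young measures. So $(\nu,\mathfrak D)$ is a measure-valued solution satisfying (b), and Theorem 1 applies.

If $\Theta$ is convex, then $\Theta\ge0$. Apply lower semicontinuity to each term of $E=\frac12\operatorname{tr}S+\Theta(\rho)$. For fixed initial data of energy $E_0$, this gives $\mathfrak E(I\times\mathbb T^d)\le E_0|I|$. Hence Theorem 3(ii) applies. ∎

### Corollary 5

Put $L_i=\mathcal L(\rho_i,\xi_i)$, and let brackets denote the difference between states $1$ and $2$. Then
$$\det(L_1-L_2)=[p]^{d-1}\big([\rho][p]-|\sqrt{\rho_2}\,\xi_1-\sqrt{\rho_1}\,\xi_2|^2\big).$$
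For positive densities this is a direct computation in the Galilean frame where $v_2=0$. The general case follows by continuity. The stated condition therefore says that $L_1-L_2$ is singular. If it holds, (F1) gives (c).

For the converse we use the two-state rigidity argument; compare [CFKW, DPR]. Suppose (c) holds at a point where $L_1-L_2$ is invertible. Lemma 5.2 gives smooth periodic divergence-free fields $V_n$ with values in $\mathcal C$. Their laws tend to $\lambda\boldsymbol\delta_{L_1}+(1-\lambda)\boldsymbol\delta_{L_2}$, and their means tend to its barycenter.

As in Corollary 2, these fields are equi-integrable. Hence
$$V_n=L_2+\chi_n(L_1-L_2)+G_n,$$
where $\chi_n\in\{0,1\}$, $\int\chi_n\to\lambda$ and $G_n\to0$ in $L^1$. The equation gives $\nabla\chi_n=-(L_1-L_2)^{-1}\operatorname{div}G_n$. By the weak $(1,1)$ estimate for second-order Riesz transforms, $\chi_n-\int\chi_n\to0$ in measure. This is impossible for $0<\lambda<1$. ∎
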